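\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\G}{\Gamma}
\newcommand{\up}{\upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}[1]{\mathbf{e}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{11F11, 11F99}
\title[The Wronskian bound in dimension less than six]{The Wronskian bound for vector-valued modular forms is exact in dimension less than six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Marks' classification of the modules of holomorphic vector-valued modular forms attached to irreducible, $T$-unitarizable representations of $SL_2(\bb{Z})$ of dimension at most five, in any real weight and for any multiplier system. It is shown that the forms of a given weight make up a space of the same dimension as the space of classical modular forms in which their normalized Wronskians lie. One inequality is elementary, and equality follows on averaging over six consecutive weights. All minimal weights and Hilbert-Poincar\'e series are read off from this identity, with no further hypothesis on the representation. The identity fails for every irreducible, $T$-unitarizable representation of dimension six or more.
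\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The holomorphic vector-valued modular forms for a $d$-dimensional, $T$-unitarizable representation $\rho$ of $\G=SL_2(\bb{Z})$ and a multiplier system $\up$ make up a graded module $\h(\rho,\up)$ over $\m=\bb{C}[E_4,E_6]$, which is free of rank $d$ by a theorem of Marks and Mason \cite{MM}. Extending Mason's work \cite{M2} in dimension two, Marks \cite{Ma} classified these modules for irreducible $\rho$ with $d\leq5$. For $d\leq3$ the module is generated by a single form of known weight together with its modular derivatives. There are two possible shapes for the Hilbert-Poincar\'e series when $d=4$, and five when $d=5$. For the representations which he calls $T$-determined, Marks also found which shape occurs, and the minimal weight. His proof treats each dimension separately, constructs forms from differential equations, and identifies their monodromy using the Tuba/Wenzl classification \cite{TW} of low-dimensional representations of the braid group.

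Later proofs have removed the $T$-determined hypothesis. Gannon \cite[Sec 4]{G}, whose theory rests on the solution of the Riemann-Hilbert problem, lists the possible residues of the generator weights and compares them with constraints on the sum of the weights, the least weight, and the gaps between weights. In integral weight, Franc and Mason \cite[Sec 2]{FM1}, \cite{FM2} combine \cite{TW} with the Riemann-Roch theorem and Serre duality on the modular orbifold, as developed by Candelori and Franc \cite{CF}. They also restrict the possible shapes by a no-gap lemma and by bounds on multiplicities, the latter coming from a normal form for the matrix of the modular derivative \cite[Secs 3--4]{FM1}. Recently Li, Wang and Zhang \cite{LWZ} have given direct proofs, for $\rho(T)$ of finite order, of freeness, of the formula for the sum of the generator weights, and of the cases $d\leq3$.

Here we obtain the entire classification from one identity. Let $\lambda$ be the sum of the exponents of $\up(T)\rho(T)$, taken in $[0,1)$. We show that if $d\leq5$, then
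\begin{equation}\label{eq:intro}
\dim\h(k,\rho,\up)=\dim\m_{d(k+d-1)-12\lambda}
\end{equation}
for every weight $k$ compatible with $\up$ and $\rho(-I)$. The modular Wronskian shows that the left side is at most the right side. Since the generator weights add up to $12\lambda$, the average of the left side over six consecutive weights is known without knowing the individual generator weights, and for $d\leq5$ this average leaves no room for a strict inequality. The five dimensions are thus handled at once. No candidate series have to be listed and excluded, and no use is made of the classification of representations, of eigenvalues of elliptic elements, of solutions of differential equations, or of vector bundles. We assume only the classical theory of scalar modular forms for $\G$; in particular, the free module theorem is proved below.

The preliminary material is adapted from earlier work. The modular Wronskian is due to Mason \cite{M1}, and the upper bound in \eqref{eq:intro} is proved as Marks proves it for $d=5$ in \cite[Lem 6.2]{Ma}. The Poincar\'e series used to produce one nonzero form is that of Knopp and Mason \cite{KM}. The formula for the sum of the weights is found in \cite[Thm 3.4]{G} and \cite{CF}. Our proof of it, and of freeness, merges into a single step two divisibility arguments from \cite[Sec 2]{LWZ}, which in turn builds on \cite{MM}. What we believe to be new is the formulation \eqref{eq:intro} and its proof by averaging.

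Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:formula} the proof of \eqref{eq:intro}. The classification is read off in Sections \ref{sec:dim23}--\ref{sec:dim5}, and an Appendix explains what changes in dimension six. References to numbered statements in \cite{Ma} are to the arXiv version.

\section{Preliminaries}\label{sec:prelim}
Write $\bb{H}$ for the upper half-plane, $\e{x}=e^{2\pi ix}$, $q=\e{z}$, and
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Let $\m_n$ be the space of classical modular forms of weight $n$ for $\G$, which is zero unless $n$ is a nonnegative even integer. We use the following standard facts \cite[Ch VII]{Se}. The ring $\m=\bigoplus\m_n$ equals $\bb{C}[E_4,E_6]$. The series $E_4,E_6$ have constant term 1 and no common zero in $\bb{H}$. The form $\Delta=\eta^{24}=(E_4^3-E_6^2)/1728=q+\cdots$ has no zero in $\bb{H}$. Finally, the usual dimension formula may be written, for every even integer $n$, as
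\begin{equation}\label{eq:dimM}
12\dim\m_n\geq n+\eps(n),\quad\mbox{with equality if }n\geq0,
\end{equation}
where $\eps$ is the following periodic function, whose mean value is 5:
\begin{equation}\label{eq:eps}
\begin{array}{c|rrrrrr}
n\bmod 12&0&2&4&6&8&10\\ \hline
\eps(n)&12&-2&8&6&4&2
\end{array}
\end{equation}

\subsection{Multiplier systems and vector-valued modular forms}
A \emph{multiplier system} in weight $k\in\bb{R}$ is a function $\up$ from $\G$ to the unit circle for which
$$f|_k^\up\gamma(z)=\up(\gamma)^{-1}(cz+c')^{-k}f(\gamma z)$$
is a right action of $\G$. Here $(c,c')$ is the bottom row of $\gamma$, and powers are taken with the principal branch. Every multiplier system is the multiplier system $\up_m$ of $\eta^{2m}$ for some real $m$, unique modulo 12, and $\up_m(T)=\e{m/12}$ (cf.\ \cite[Ch 3]{R}). Thus a multiplier system is determined by its value at $T$. Moreover, $\up_m$ is a multiplier system in weight $k$ exactly when $k\equiv m\pmod{\bb{Z}}$.

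\emph{Throughout the paper, $\up=\up_m$ is a multiplier system and $\rho:\G\rightarrow GL_d(\bb{C})$ is an irreducible representation which is $T$-unitarizable}, i.e.\ $\rho(T)$ is conjugate to a unitary matrix. After a change of basis we have
$$\up(T)\rho(T)=\mathrm{diag}\{\e{\lambda_1},\dots,\e{\lambda_d}\},\qquad0\leq\lambda_j<1,$$
and we set $\lambda=\sum\lambda_j$. For $k\equiv m\pmod{\bb{Z}}$, a \textbf{holomorphic vector-valued modular form} of weight $k$ is a holomorphic map $F=(f_1,\dots,f_d)^t:\bb{H}\rightarrow\bb{C}^d$ such that $F|_k^\up\gamma=\rho(\gamma)F$ for all $\gamma\in\G$, and
\begin{equation}\label{eq:qexp}
f_j(z)=q^{\lambda_j}\sum_{n\geq0}a_j(n)q^n,\qquad1\leq j\leq d.
\end{equation}
Given the transformation law, \eqref{eq:qexp} is equivalent to moderate growth, and also to boundedness, as $\mathrm{Im}\,z\rightarrow\infty$. The space of these forms is denoted by $\h_k=\h(k,\rho,\up)$. We call $F^\infty=(a_1(0),\dots,a_d(0))^t$ the \emph{leading vector} of $F$. If $F^\infty=0$, then $F/\Delta\in\h_{k-12}$.

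By Schur's Lemma $\rho(-I)=\pm I$. The operator $|_k^\up(-I)$ is also multiplication by a sign, which changes when $k$ is replaced by $k+1$. The weights for which the two signs agree form a coset $K$ of $2\bb{Z}$ in $m+\bb{Z}$, and $\h_k=0$ for $k\notin K$. Our object of study is the graded $\m$-module
$$\h=\h(\rho,\up)=\bigoplus_{k\in K}\h_k,$$
together with its \emph{Hilbert-Poincar\'e series} $\Psi(t)=\sum_{k\in K}\dim\h_k\,t^k$.

\begin{lem}\label{lem:det}
If $G_1,\dots,G_d\in\h$ are homogeneous and their weights add up to $l$, then
$$\eta^{-24\lambda}\det(G_1,\dots,G_d)\in\m_{l-12\lambda},$$
and the constant term of this form is $\det(G_1^\infty,\dots,G_d^\infty)$.
\end{lem}

\begin{proof}
The determinant transforms in weight $l$ with the multiplier system $\up^d\det\rho$. This takes the value $\e{\lambda}$ at $T$, so it is the multiplier system of $\eta^{24\lambda}=q^\lambda(1+\cdots)$. For the behavior at $q=0$, factor $q^{\lambda_j}$ out of the $j^{th}$ row.
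\end{proof}

\subsection{The modular Wronskian}
The \emph{modular derivative} of $F\in\h_k$ is
$$DF=\eta^{2k}\,q\frac{d}{dq}\left(\eta^{-2k}F\right)=q\frac{dF}{dq}-\frac{k}{12}E_2F\in\h_{k+2}.$$
It obeys the Leibniz rule, and does not lower the order of any component at $q=0$. The \textbf{modular Wronskian} of $F$ is $W(F)=\det(F,DF,\dots,D^{d-1}F)$. By Lemma \ref{lem:det},
\begin{equation}\label{eq:w}
\eta^{-24\lambda}W(F)\in\m_{w(k)},\qquad\mbox{where}\quad w(k)=d(k+d-1)-12\lambda.
\end{equation}

\begin{lem}\label{lem:span}
Let $0\neq F\in\h_k$. Then $W(F)\neq0$, and for every $z\in\bb{H}$ the vectors $D^nF(z)$, $n\geq0$, span $\bb{C}^d$.
\end{lem}

\begin{proof}
Since $\rho(\gamma)F(z)$ is a multiple of $F(\gamma z)$, the values of $F$ span a nonzero invariant subspace, which must be $\bb{C}^d$. Hence the components of $F$ are linearly independent holomorphic functions. Their ordinary Wronskian is therefore not identically zero, and no nonzero linear functional kills all the Taylor coefficients of $F$ at $z$. Both claims follow, because $D^nF-(2\pi i)^{-n}F^{(n)}$ is a combination of $F,\dots,F^{(n-1)}$ with scalar holomorphic coefficients.
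\end{proof}

\begin{prop}\label{prop:upper}
For all $k\in K$ we have $\dim\h_k\leq\dim\m_{w(k)}$. In particular, $\h_k=0$ if $w(k)<0$.
\end{prop}

\begin{proof}
Suppose $\dim\h_k\geq n+1$, where $n\geq0$. Then some nonzero $F\in\h_k$ satisfies the $n$ linear conditions $a_1(0)=\dots=a_1(n-1)=0$. The first row of the matrix defining $W(F)$ is divisible by $q^{\lambda_1+n}$, so the nonzero form $g=\eta^{-24\lambda}W(F)$ is divisible by $q^n$. The $n+1$ functions $g\cdot(E_4^3/\Delta)^i$, $0\leq i\leq n$, are then linearly independent elements of $\m_{w(k)}$.
\end{proof}

\subsection{Free generators}
We first check that there are forms to be classified.

\begin{lem}[Knopp/Mason]\label{lem:exist}
$\h\neq0$.
\end{lem}

\begin{proof}
Let $\gamma$ have bottom row $(c,c')$ with $c\neq0$. Then $\gamma T^nS$ has lower left entry $cn+c'$, which has absolute value at most $|c|/2$ for a suitable $n$. After at most $1+\log_2|c|$ such steps we arrive in $\G_\infty=\langle-I,T\rangle$. As $\rho$ is unitary on $\G_\infty$, it follows that $\|\rho(\gamma)^{-1}\|\leq(2|c|)^A$ in the operator norm, where $A=\log_2\|\rho(S)\|\geq0$.

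For $k\in K$, the function $\phi=(q^{\lambda_1},0,\dots,0)^t$ is fixed by $\G_\infty$ under the right action $F\mapsto\rho(\gamma)^{-1}F|_k^\up\gamma$, and $\|\phi\|\leq1$ on $\bb{H}$. Put
$$Q_k=\sum_{\gamma\in\G_\infty\backslash\G}\rho(\gamma)^{-1}\phi|_k^\up\gamma.$$
The terms other than $\phi$ are indexed by the coprime pairs $(c,c')$ with $c\geq1$, and have norm at most $(2c)^A|cz+c'|^{-k}$. So for $k>A+2$ the series converges absolutely and uniformly, to a bounded function, on each region $|\mathrm{Re}\,z|\leq R$, $\mathrm{Im}\,z\geq1/R$. Thus $Q_k\in\h_k$. At $z=2i$ we have $|cz+c'|\geq2$ whenever $c\geq1$, so $Q_k(2i)\rightarrow\phi(2i)\neq0$ as $k\rightarrow\infty$.
\end{proof}

\begin{thm}[Marks/Mason, Gannon]\label{thm:free}
The $\m$-module $\h$ has a homogeneous basis $F_1,\dots,F_d$ whose determinant is a nonzero constant multiple of $\eta^{24\lambda}$. The weights $k_j$ of the $F_j$ satisfy
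$$k_1+\dots+k_d=12\lambda.$$
\end{thm}

\begin{proof}
Choose homogeneous forms $F_j$, of weights $k_j$, whose classes are a $\bb{C}$-basis of $\h/(E_4\h+E_6\h)$. The weights occurring in $\h$ are bounded below by Proposition \ref{prop:upper}, so by induction on the weight the $F_j$ generate $\h$.

We claim that the leading vectors $F_j^\infty$ are linearly independent. Suppose that $\sum\alpha_jF_j^\infty=0$, the sum being over a finite nonempty set of indices with all $\alpha_j\neq0$. Let $k$ be the largest of the weights $k_j$ involved, and put $U=\sum_{k_j=k}\alpha_jF_j$. Choose monomials $g_j$ in $E_4,E_6$ of weight $k+4-k_j$. Then $\sum\alpha_jg_jF_j\in\h_{k+4}$ has leading vector zero, so
$$\sum\alpha_jg_jF_j=(E_4^3-E_6^2)\,G$$
for some $G\in\h_{k-8}$. Now $g_j=E_4$ if $k_j=k$, and otherwise $g_j$ is divisible by $E_4^2$ or by $E_6$. Collecting terms therefore gives
$$E_4(U+E_4X)=E_6Y$$
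with $X\in\h_{k-4}$, $Y\in\h_{k-2}$. Since $E_4$ and $E_6$ have constant term 1 and no common zero, the function $Z=(U+E_4X)/E_6=Y/E_4$ lies in $\h_{k-6}$. But then $U=E_6Z-E_4X$, contrary to the choice of the $F_j$. This proves the claim, and shows that there are at most $d$ generators $F_j$.

On the other hand, Lemmas \ref{lem:span} and \ref{lem:exist} show that at each $z\in\bb{H}$ the values of the elements of $\h$, hence those of the $F_j$, span $\bb{C}^d$. So there are exactly $d$ generators, and their determinant has no zero in $\bb{H}$; in particular they are independent over $\m$. By Lemma \ref{lem:det} and the claim, $\eta^{-24\lambda}\det(F_1,\dots,F_d)$ is a modular form of weight $\sum k_j-12\lambda$ which vanishes neither in $\bb{H}$ nor at $q=0$. Its reciprocal is then a modular form too, so it has weight zero and is constant.
\end{proof}

\section{The dimension formula}\label{sec:formula}
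We can now prove the identity \eqref{eq:intro}.

\begin{thm}\label{thm:main}
Suppose $d\leq5$. Then for every $k\in K$,
$$\dim\h_k=\dim\m_{w(k)},$$
and $w(k)$ is an integer divisible by $2\gcd(d,6)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:free},
$$\dim\h_k=\sum_{j=1}^d\dim\m_{k-k_j},\qquad w(k)=d(d-1)+\sum_{j=1}^d(k-k_j).$$
In particular $w(k)$ is an even integer. Put $\delta(k)=\dim\m_{w(k)}-\dim\h_k$. By Proposition \ref{prop:upper} we have $\delta(k)\geq0$, and $\delta(k)=0$ if $w(k)<0$. If $w(k)\geq0$, then \eqref{eq:dimM} gives
\begin{equation}\label{eq:defect}
12\,\delta(k)\leq d(d-1)+\eps(w(k))-\sum_{j=1}^d\eps(k-k_j).
\end{equation}
Fix such a $k$, and average \eqref{eq:defect} over the six weights $k,k+2,\dots,k+10$. Each term of the last sum has average 5, whatever $k_j$ may be. Writing $\bar\delta$ and $\bar\eps$ for the averages of $\delta$ and $\eps\circ w$, we obtain
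\begin{equation}\label{eq:average}
0\leq12\,\bar\delta\leq\bar\eps-d(6-d).
\end{equation}
Since $w(k+2)=w(k)+2d$, the number $\bar\eps$ is the mean of $\eps$ on the residue class of $w(k)$ modulo $2\gcd(d,6)$. From \eqref{eq:eps} these means are as follows:
$$\begin{array}{c|c|c|c|c}
d&2\gcd(d,6)&\mbox{zero class}&\mbox{other even classes}&d(6-d)\\ \hline
1,\,5&2&5&\mbox{none}&5\\
2,\,4&4&8&2&8\\
3&6&9&1,\ 5&9
\end{array}$$
So the right side of \eqref{eq:average} is zero if $w(k)$ lies in the zero class, and negative otherwise. Hence $w(k)$, and with it every value of $w$ on $K$, lies in the zero class, and $\bar\delta=0$. As $\delta$ is nonnegative, $\delta(k)=0$.
\end{proof}

It remains only to translate the Theorem into the language of \cite{Ma}. Let $k_0$ be the \emph{minimal weight}, i.e.\ the least $k$ with $\h_k\neq0$, and put $w_0=w(k_0)$. By Theorem \ref{thm:free},
\begin{equation}\label{eq:hp}
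\Psi(t)=\frac{t^{k_0}P(t)}{(1-t^4)(1-t^6)},\qquad P(t)=\sum_{j=1}^dt^{k_j-k_0}.
\end{equation}
The set $w(K)$ is a residue class modulo $2d$, and Theorem \ref{thm:main} immediately gives

\begin{cor}\label{cor:recipe}
Suppose $d\leq5$. Then $w_0$ is the least nonnegative element of $w(K)$ other than $2$, and
$$k_0=\frac{12\lambda+w_0}{d}+1-d,\qquad P(t)=(1-t^4)(1-t^6)\sum_{n\geq0}\dim\m_{w_0+2dn}\,t^{2n}.$$
\qed
\end{cor}

The coefficients of $P$ are nonnegative and add up to $d$, so in expanding this product one may stop as soon as they total $d$.

Let $\mc{R}$ be the ring of differential operators generated by $\m$ and $D$. We call $\h$ \emph{cyclic} if $\h=\mc{R}F$ for a homogeneous $F$. A \textbf{monic modular differential equation (MMDE)} of order $d$ is an equation
$$D^df+M_4D^{d-2}f+\dots+M_{2d}f=0,\qquad M_n\in\m_n.$$
The following criterion should be compared with \cite[Thm 3]{MM}.

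\begin{lem}\label{lem:cyclic}
$\h$ is cyclic if, and only if, $w_0=0$. In that case, for any nonzero $F\in\h_{k_0}$, the forms $F,DF,\dots,D^{d-1}F$ are an $\m$-basis of $\h$, so that
$$P(t)=1+t^2+\dots+t^{2d-2},$$
and the components of $F$ are a fundamental system of solutions of an MMDE of order $d$ in weight $k_0$.
\end{lem}

\begin{proof}
If $w_0=0$, then $W(F)$ is a nonzero constant multiple of $\eta^{24\lambda}$, as is $\det(F_1,\dots,F_d)$. The matrix over $\m$ expressing $F,\dots,D^{d-1}F$ in terms of the $F_j$ thus has nonzero constant determinant, so these forms are a basis. Writing $D^dF$ in this basis gives an MMDE, since $\m_2=0$, and the components of $F$ are $d$ linearly independent solutions of it.

Conversely, if $\h=\mc{R}F$, then $F$ has weight $k_0$, and the classes of the $D^nF$ span the $d$-dimensional graded space $\h/(E_4\h+E_6\h)$. By the Leibniz rule $D$ acts on this quotient, so the nonzero classes are the first $d$. Hence $12\lambda=\sum k_j=d(k_0+d-1)$, i.e.\ $w_0=0$.
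\end{proof}

For $d=1$ we have $w(K)=2\bb{Z}$ and $k_0=12\lambda$, in agreement with the classical description $\h=\m\,\eta^{24\lambda}$.

\section{Dimensions two and three}\label{sec:dim23}
The next statement contains Theorems 3.1 and 4.1 of \cite{Ma}.

\begin{thm}\label{thm:dim23}
If $d=2$ or $3$, then $\h=\mc{R}F$ is cyclic, with minimal weight $k_0=6\lambda-1$ or $k_0=4\lambda-2$, respectively. The components of $F$ are a fundamental system of solutions of an MMDE of order $d$ in weight $k_0$.
\end{thm}

\begin{proof}
Here $2\gcd(d,6)=2d$, so Theorem \ref{thm:main} gives $w(K)=2d\bb{Z}$. By Corollary \ref{cor:recipe}, $w_0=0$ and $k_0$ is as stated. Now apply Lemma \ref{lem:cyclic}.
\end{proof}

\begin{cor}
Let $n\geq0$. If $d=2$, then $P(t)=1+t^2$ and $\dim\h_{k_0+2n}=\dim\m_{4n}=\lfloor n/3\rfloor+1$. If $d=3$, then $P(t)=1+t^2+t^4$ and $\dim\h_{k_0+2n}=\dim\m_{6n}=\lfloor n/2\rfloor+1$.\qed
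\end{cor}

\section{Dimension four}\label{sec:dim4}
We recover Lemma 5.4 and Theorem 5.8 of \cite{Ma}, the latter without the assumption that $\rho$ is $T$-determined. By the definition of $K$, the two cases are told apart by the sign $\rho(-I)$, as they are there.

\begin{thm}\label{thm:dim4}
If $d=4$, then exactly one of the following holds:
\begin{enumerate}
\item $3\lambda-3\in K$. In this case $\h$ is cyclic, $k_0=3\lambda-3$, and $P(t)=1+t^2+t^4+t^6$.
\item $3\lambda-2\in K$. In this case $\h$ is not cyclic, $k_0=3\lambda-2$, and $P(t)=1+2t^2+t^4$. For $n\geq0$ we have $\dim\h_{k_0+2n}=\lfloor(2n+1)/3\rfloor+1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, $w(K)$ is $8\bb{Z}$ or $4+8\bb{Z}$, and accordingly $w_0=0=w(3\lambda-3)$ or $w_0=4=w(3\lambda-2)$. Lemma \ref{lem:cyclic} settles the first case, and shows that the second is not cyclic. In the second case $\dim\h_{k_0+2n}=\dim\m_{4+8n}$, which is the stated formula. Its first values are $1,2,2$, so Corollary \ref{cor:recipe} gives $P(t)=1+2t^2+t^4$.
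\end{proof}

\section{Dimension five}\label{sec:dim5}
Finally we recover Theorems 6.1 and 6.3 of \cite{Ma}, again without the $T$-determined hypothesis. For $0\leq N\leq4$, set
$$\kappa_N=\frac{12(\lambda+N)}{5}-4.$$

\begin{thm}\label{thm:dim5}
If $d=5$, there is a unique $N\in\{0,1,2,3,4\}$ such that $\kappa_N\equiv m\pmod{\bb{Z}}$. The module $\h$ is cyclic exactly when $N=0$, and its Hilbert-Poincar\'e series is \eqref{eq:hp}, with $k_0$ and $P$ as follows:
$$\begin{array}{c|l|l}
N&k_0&P(t)\\ \hline
0&\kappa_0&1+t^2+t^4+t^6+t^8\\
1&\kappa_1&2+2t^2+t^4\\
2&\kappa_2-4&1+t^2+2t^4+t^6\\
3&\kappa_3-6&1+2t^2+t^4+t^6\\
4&\kappa_4-8&1+2t^2+2t^4
\end{array}$$
\end{thm}

\begin{proof}
The set $w(K)$ is an even residue class modulo 10, so it contains $12N=w(\kappa_N)$ for exactly one $N\in\{0,\dots,4\}$. For this $N$ we have $\kappa_N\in K\subset m+\bb{Z}$, and uniqueness holds because $\kappa_0,\dots,\kappa_4$ are pairwise incongruent modulo $\bb{Z}$. By Corollary \ref{cor:recipe}, $w_0=0,12,4,6,8$ for $N=0,1,2,3,4$ respectively, and $k_0=\kappa_N-(12N-w_0)/5$. Lemma \ref{lem:cyclic} gives the statement about cyclicity and the first row. The other rows follow from Corollary \ref{cor:recipe} and the values
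$$\begin{array}{c|l|l}
N&w_0,\ w_0+10,\ \dots&\dim\m_{w_0},\ \dim\m_{w_0+10},\ \dots\\ \hline
1&12,\ 22,\ 32&2,\ 2,\ 3\\
2&4,\ 14,\ 24,\ 34&1,\ 1,\ 3,\ 3\\
3&6,\ 16,\ 26,\ 36&1,\ 2,\ 2,\ 4\\
4&8,\ 18,\ 28&1,\ 2,\ 3
\end{array}$$
since in each row the coefficients of $P$ so obtained already total five.
\end{proof}

In the notation of \cite[Thm 6.3]{Ma}, where $\kappa_N$ is called $k_N$, the minimal weight above is $k_N+2n_N$. This is the value obtained in the proof given there; the displayed statement prints the exponent as $k_N+n_N$.

\appendix
\section{Dimension six and above}
The hypothesis $d\leq5$ entered the proof of Theorem \ref{thm:main} only in comparing $\bar\eps$ with $d(6-d)$. The same comparison shows that it cannot be relaxed for any representation.

\begin{prop}
Let $\rho$ be irreducible and $T$-unitarizable, of dimension $d\geq6$, and let $\up$ be any multiplier system. Then $\dim\h_k<\dim\m_{w(k)}$ for infinitely many $k\in K$.
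\end{prop}

\begin{proof}
For $k\geq\max k_j$, equality holds in \eqref{eq:defect}. Averaging over any six consecutive such weights gives $12\,\bar\delta=\bar\eps+d(d-6)$. If $d\geq7$ this is positive, since $\eps\geq-2$. If $d=6$, then $w$ is constant modulo 12 on $K$, so $\bar\eps$ is one of the six values in \eqref{eq:eps}, none of which is zero. In either case the nonnegative function $\delta$ is positive at one of the six weights.
\end{proof}

\end{document}
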